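# Exact large deviations for Poisson–Voronoi and Crofton cells with a large inradius, and the second Painlevé equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the planar typical Poisson–Voronoi cell and the Crofton cell, conditioned on a large inradius. We determine the joint law of the number of sides and the area outside the indisk up to a factor $1+o(1)$, throughout the large deviation range. This gives a joint local limit theorem, a full large deviation principle, and moderate deviations on all intermediate scales. For the number of sides, the limiting cumulant generating function is given by the first real pole of a Painlevé II transcendent.

## 1. Introduction

### 1.1 The model

Let $k\in\{1,2\}$ and $\gamma>0$. Take a Poisson process of points $(\beta,p)\in[0,2\pi)\times(1,\infty)$ with intensity $\gamma p^{k-1}d\beta\,dp$, and add the point $(0,1)$. Let $\mathcal C$ be the intersection of the half-planes $\{y_1\cos\beta+y_2\sin\beta\le p\}$. Put

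$$N=\#\{\text{sides of }\mathcal C\},\qquad W=\gamma(\operatorname{area}\mathcal C-\pi),\qquad L=2\pi\gamma^{1/3}.$$

Up to rotation, $r\mathcal C$ gives the two cells conditioned on inradius $r$ that Calka and Schreiber study in [2]. If $A_r$ is the area outside the indisk, the parameters are:

| cell | $k$ | $\gamma$ | $W$ |
|---|---|---|---|
| typical Poisson–Voronoi | $2$ | $4r^2$ | $4A_r$ |
| Crofton | $1$ | $r$ | $A_r/r$ |

### 1.2 Previous results

Calka and Schreiber [2] proved laws of large numbers for $N$ and $W$. For $W$ they also proved a central limit theorem and upper bounds on both tails. Deviation bounds for vertex numbers followed in [3].

For the dual convex hull models, variance asymptotics and central limit theorems are in [4, 11], and optimal Berry–Esseen bounds are in [8, 13].

Grote and Thäle [7] obtained cumulant bounds, stretched-exponential concentration and moderate deviations, with applications to these cells. Their moderate deviations cover a restricted range. For a Poisson polygon in the disk, the arXiv version reaches $o(L^{1/22})$ standard deviations, whereas the full range is $o(L^{1/2})$.

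Besau and Thäle [1] proved a large deviation principle at logarithmic speed for a different model, the convex chain in a triangle. I know of no earlier large deviation principle or local limit theorem for the cells above, or for the vertex number of a random polygon in a disk.

### 1.3 New results

Write $\theta=(s,t)$, $z=e^s$, and

$$\Theta=\mathbb R\times(-\infty,1),\qquad \Omega=\Big\{(x,y):x>0,\ y>\frac1{24x^2}\Big\}.$$

**Theorem 1.** The equation

$$\frac L3\partial_LF+t\,\partial_tF+(1-t)\frac{L^3}{12}F=\frac12\int_0^Lx(L-x)F(x)F(L-x)\,dx,\qquad F(0)=e^s,\tag{1}$$

has a unique entire solution $F(L)=F(L;s,t)$. The limit $\Lambda(\theta)=\lim_{L\to\infty}L^{-1}\log F(L;\theta)$ exists and is real-analytic on $\Theta$. Its Hessian $\Lambda''$ is positive definite, and $\nabla\Lambda:\Theta\to\Omega$ is a diffeomorphism. Put

$$I(\xi)=\sup_{\theta\in\Theta}(\theta\cdot\xi-\Lambda(\theta)),\qquad J(y)=\sup_{t<1}(ty-\Lambda(0,t)),\qquad m=(m_1,m_2)=\nabla\Lambda(0).$$

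For both cells the following hold as $L\to\infty$.

**(a) Sharp joint asymptotics.** Fix $b>0$. Uniformly over integers $n$ and reals $w$ with $(n,w)/L$ in a compact subset of $\Omega$,

$$\mathbf P(N=n,\ w\le W\le w+b)\sim\frac{(1-t)\,e^{-LI(n/L,\,w/L)}}{2\pi L\sqrt{\det\Lambda''(\theta)}}\int_0^be^{-tu}du,$$

where $\nabla\Lambda(\theta)=(n,w)/L$.

**(b) Large deviations.** $(N,W)/L$ satisfies the large deviation principle on $\mathbb R^2$ with speed $L$ and good rate function $I$.

**(c) Moderate deviations.** If $a_L\to\infty$ and $a_L=o(\sqrt L)$, then $((N,W)-Lm)/(a_L\sqrt L)$ satisfies the large deviation principle with speed $a_L^2$ and rate $\frac12\xi^{\mathsf T}\Lambda''(0)^{-1}\xi$.

**(d) Both tails of the area.** For each $y>0$ there is a unique $t<1$ with $\Lambda_t(0,t)=y$. The probability $\mathbf P(W\ge yL)$ for $y>m_2$, and the probability $\mathbf P(W\le yL)$ for $y<m_2$, are asymptotic to

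$$\frac{1-t}{|t|\sqrt{2\pi L\Lambda_{tt}(0,t)}}\;e^{-LJ(y)}.$$

Moreover, $J(y)/y\to1$ as $y\to\infty$.

The boundary of $\Omega$ corresponds to regular circumscribed polygons. So (a) covers the whole interior of the geometrically possible range.

**Theorem 2.** For $\alpha>0$, the Painlevé II equation

$$Y''=2Y^3+xY+\alpha$$

has exactly one solution with $Y(x)=O(1/|x|)$ as $x\to-\infty$. This solution has a smallest real pole $x_\alpha$. If $\alpha(\alpha+1)=2e^s$, then

$$\psi(s):=\Lambda(s,0)=-4^{-1/3}x_\alpha.$$

For both cells and every real $s$,

$$\mathbf Ee^{sN}=e^{L\psi(s)}\big(1+O(L^{-1/3})\big).\tag{2}$$

Uniformly for $n/L$ in compact subsets of $(0,\infty)$, with $s$ defined by $\psi'(s)=n/L$,

$$\mathbf P(N=n)=\frac{e^{L\psi(s)-sn}}{\sqrt{2\pi L\psi''(s)}}\big(1+O(L^{-1/3})\big).\tag{3}$$

Formulas (2) and (3) also hold for the number of vertices of the convex hull of a Poisson process of intensity $\gamma$ in the unit disk.

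For the Voronoi cell with inradius $r$, formula (2) reads

$$\mathbf E\Big(\frac{\alpha(\alpha+1)}2\Big)^{N}=\exp\big(-2\pi x_\alpha r^{2/3}\big)\big(1+O(r^{-2/9})\big).$$

For $\alpha=1$ we have $Y=-1/x$ and $x_1=0$, as required.

**Remark.** Part (d) identifies the rate in [2, (A4)] as $2\pi4^{1/3}J((1+\eta)m_2)$, and the rate in (A4′) as $2\pi J((1+\eta)m_2)$. By (A1) of [2], $m_2=\pi^{-2/3}b_1$ in the notation there. The slopes as $\eta\to\infty$ are therefore $2(4\pi)^{1/3}b_1$ and $2\pi^{1/3}b_1$. These are twice the values printed in [2].

**Method and credit.** We use the parabolic scaling limit of Groeneboom [6] and of [4]. Equation (1) adapts Marckert's idea [9] of pushing an arc inwards until it meets a point. After a Laplace transform it becomes an equation of Korteweg–de Vries type, whose self-similar case has a classical reduction to Painlevé II. A symmetric transfer operator gives the asymptotics of $F$. The final Fourier argument follows the classical method of Bahadur–Rao and Stone.

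Below, $C$ and $c$ are positive constants that may change from line to line.

## 2. The parabolic model

Valtr [15] proved that $n$ uniform points in a parallelogram are in convex position with probability $\binom{2n-2}{n-1}^2/n!^2\le16^n/n!^2$. So for a parallelogram of area $a$ and any $b>0$,

$$\sum_{n\ge0}b^n\operatorname{Leb}\{n\text{-point subsets in convex position}\}\le\sum_{n\ge0}\frac{(16ab)^n}{n!^3}\le e^{3(16ab)^{1/3}}.\tag{4}$$

A **$\kappa$-chain** on $[0,\ell]$ is a continuous function $v\ge0$ with nodes $0=x_0<\dots<x_N=\ell$, such that:

- $v''=-\kappa$ between consecutive nodes;
- $v'$ jumps strictly upwards at each interior node.

Thus $v+\kappa x^2/2$ is convex and piecewise linear. The function $v$ is determined by the points $(x_i,h_i)$, where $h_i=v(x_i)$.

A **chain** is a 1-chain. A $\kappa$-chain is **pinned** if $h_0=h_N=0$. For fixed endpoints, $dv$ denotes the measure $\prod_{i=1}^{N-1}dx_i\,dh_i$, summed over $N\ge1$. Define

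$$V=\int v,\qquad Q=\frac12\int v'^2,\qquad W=V-Q.$$

Suppose a chain has $v'(0+)\ge0\ge v'(\ell-)$. Extend $v'$ by zero, and let $\Delta_i\ge0$ be its jumps. Integration by parts gives $2Q=V-\sum h_i\Delta_i\le V$. An arc of length $d$ contributes at least $d^3/24$ to $Q$. Hence

$$V/2\le W\le V,\qquad W\ge Q\ge\frac{\ell^3}{24N^2}.\tag{5}$$

Take a unit-intensity Poisson process in the region $\{-x(L-x)/2<y<0\}$, and add $(0,0)$ and $(L,0)$. The lower boundary of the convex hull, plus $x(L-x)/2$, is a pinned chain. By the Mecke formula its law is $\mathbf P_L=e^{-V}dv$. We define

$$F(L;s,t)=\mathbf E_Le^{sN+tW}.$$

By (4) and (5),

$$|F(L;s,t)|\le|z|\,e^{3(2|z|)^{1/3}L}\qquad(\operatorname{Re}t<1).\tag{6}$$

Scaling gives $F=\int z^NL^{3(N-1)}e^{-L^3(V-tW)}dv$, where the integral is over pinned chains on $[0,1]$. There $V$ and $W$ are bounded. So $F$ is entire in $(L,s,t)$, and $F=z+O(L^3)$ at $L=0$.

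**Lemma 3.** $F$ is the unique entire solution of (1). For $\operatorname{Re}t<1$ and $\operatorname{Re}\lambda$ large, the function $G(\lambda)=\int_0^\infty LF(L)e^{-\lambda L}dL$ satisfies

$$(1-t)G'''-12GG'+4\lambda G'+8G=12t\,\partial_tG.\tag{7}$$

*Proof.* Let

$$f(\kappa,\ell)=\int z^Ne^{-(1-t\kappa)V-tQ}dv,$$

integrated over pinned $\kappa$-chains on $[0,\ell]$. The area-preserving map $(x,h)\mapsto(\kappa^{1/3}x,\kappa^{-1/3}h)$ turns these into chains. It preserves $V$ and divides $Q$ by $\kappa$. Therefore $f(\kappa,\ell)=F(\kappa^{1/3}\ell;s,t\kappa)$.

If $N\ge2$, put

$$\sigma=\min_{0<i<N}\frac{2h_i}{x_i(\ell-x_i)}\in(0,\kappa),\qquad\kappa'=\kappa-\sigma,\qquad\tilde v(y)=v(y)-\frac\sigma2y(\ell-y).$$

Outside a null set, the minimum is attained at a single node $x$. Then $\tilde v$ consists of two pinned $\kappa'$-chains, of lengths $x$ and $\ell-x$. Every such pair occurs, because the jump of the derivative at the junction is automatically positive.

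The Jacobian of this change of variables is $x(\ell-x)/2$. Moreover

$$V=\tilde V+\frac{\sigma\ell^3}{12},\qquad Q=\tilde Q+\sigma\tilde V+\frac{\sigma^2\ell^3}{24}.$$

With $a(\kappa)=(\kappa-t\kappa^2/2)/12$, it follows that

$$(1-t\kappa)V+tQ=(1-t\kappa')\tilde V+t\tilde Q+(a(\kappa)-a(\kappa'))\ell^3.$$

The term $N=1$ contributes $ze^{-a(\kappa)\ell^3}$ to $f$. Hence

$$e^{a(\kappa)\ell^3}f(\kappa,\ell)=z+\int_0^\kappa e^{a(\kappa')\ell^3}\int_0^\ell\frac{x(\ell-x)}2f(\kappa',x)f(\kappa',\ell-x)\,dx\,d\kappa'.$$

Differentiating at $\kappa=1$ gives (1).

For uniqueness, let $i\ge1$. Equation (1) expresses $(i/3+j)$ times the coefficient of $L^it^j$ through coefficients of lower degree in $L$. Finally, multiplying (1) by $-12L$ and taking Laplace transforms gives (7). ∎

## 3. The transfer operator

A **hill** is a chain that increases strictly on $[0,x^*]$ and decreases strictly on $[x^*,\ell]$, for some $0<x^*<\ell$. Write $h,h'>0$ for its end heights. For complex $\theta$ with $\operatorname{Re}t<1$, set

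$$M(h,h',\ell)=\int_{\text{hills}}e^{sN-V+tW}dv,\qquad K_{\theta,\lambda}(h,h')=\int_0^\infty M(h,h',\ell)e^{-\lambda\ell}d\ell.$$

The kernel $K$ is symmetric, by reflection.

**Lemma 4.**

(i) Every hill satisfies

$$h\wedge h'\le v\le h\wedge h'+\frac{\ell^2}2,\qquad V\ge\ell(h\wedge h')+\frac{\ell^3}{128N}.$$

For fixed $h,h',\ell$ and any $b>0$, we have $\int_{\text{hills}}b^Ndv\le b\,e^{3(16b)^{1/3}\ell}$.

(ii) Locally uniformly in $\theta$,

$$|M(h,h',\ell)|\le C\,\mathbf 1\{|h-h'|\le\ell^2/2\}\,e^{-c\ell(h\wedge h')-c\ell^{3/2}}.$$

(iii) Fix $h,h'$ and real $\omega_1,\omega_2,\omega_3$. Suppose $\omega_1N+\omega_2W+\omega_3\ell$ is constant modulo $2\pi$ for $d\ell\,dv$-almost every hill. Then $\omega_2=\omega_3=0$ and $\omega_1\in2\pi\mathbb Z$.

*Proof.* (i) The top $x^*$ is not a node, so $v'(x^*)=0$. Since $v'+x$ is nondecreasing, $|v'(x)|\le|x-x^*|$. This gives the bounds on $v$. The points $(x_i,h_i+x_i^2/2)$ are then in convex position in a rectangle of area $\ell^3$, so (4) gives the integral bound.

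For the bound on $V$, assume by symmetry that $x^*\ge\ell/2$. An increasing piece of arc of length $d$ gains height at least $d^2/2$. Hence $v(\ell/4)-v(0)\ge\ell^2/(32N)$. This gain persists on $[\ell/4,\ell/2]$.

(ii) By (5), $|e^{-V+tW}|\le e^{-cV}$. Use (i) with $b=e|z|$, together with $e^{-c\ell^3/N}\le e^{N-2\sqrt c\,\ell^{3/2}}$.

(iii) There is a one-arc hill for each $\ell>\sqrt{2|h-h'|}$, and it has

$$W=\frac{\ell(h+h')}2-\frac{(h-h')^2}{2\ell}+\frac{\ell^3}{24}.$$

This forces $\omega_2=\omega_3=0$. Two-arc hills also have positive measure: insert a node slightly below a one-arc hill, away from its top. So $\omega_1\in2\pi\mathbb Z$. ∎

By (ii), the Hilbert–Schmidt norm on $L^2(0,\infty)$ and the diagonal integral satisfy

$$\|M(\cdot,\cdot,\ell)\|_{\rm HS}\le C\ell^{1/2}e^{-c\ell^{3/2}},\qquad\int|M(h,h,\ell)|\,dh\le C\ell^{-1}e^{-c\ell^{3/2}}.\tag{8}$$

So $K_{\theta,\lambda}$ is a Hilbert–Schmidt operator, holomorphic in $\theta$ and entire in $\lambda$. By the Riemann–Lebesgue lemma, $\|K\|_{\rm HS}\to0$ as $|\lambda|\to\infty$ in any right half-plane, locally uniformly in $\theta$.

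Let $D(\theta,\lambda)=\det_2(1-K_{\theta,\lambda})$ be the regularized determinant [12, Ch. 9]. It is holomorphic, and it vanishes exactly when $1$ is an eigenvalue of $K$. For $\|K\|_{\rm HS}<1$ we have $\log D=-\sum_{j\ge2}\operatorname{Tr}K^j/j$.

### 3.1 A trace formula

Define periodic chains on $\mathbb R/L\mathbb Z$ in the same way, with at least one node and an upward jump at every node. Let $Z_L$ be the integral of $e^{sN-V+tW}$ over periodic chains, with Lebesgue measure on the node sets. We compute $Z_L$ in two ways.

First, cut at the lowest node and subtract its height $a$. This gives

$$Z_L=L\int_0^\infty e^{-(1-t)aL}da\;F(L)=\frac{F(L)}{1-t}.\tag{9}$$

Second, cut at all local minima. These are nodes, the pieces are hills, and hills with matching end heights can be joined freely. Marking one of the $j$ minima gives

$$Z_L=L\sum_{j\ge1}\frac1j\int dh_1\cdots dh_j\int_{\ell_1+\dots+\ell_j=L}\prod_{i=1}^jM(h_i,h_{i+1},\ell_i),\qquad h_{j+1}=h_1,$$

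where the inner integral is a convolution.

Multiply by $L$ and take Laplace transforms. For large $\operatorname{Re}\lambda$ everything converges absolutely, and

$$\frac{G(\lambda)}{1-t}=\iint\ell^2M(h,h,\ell)e^{-\lambda\ell}\,dh\,d\ell-\partial_\lambda^2\log D(\theta,\lambda).\tag{10}$$

By (8), the double integral is entire in $\lambda$ and bounded in right half-planes. Thus (10) continues $G$ meromorphically, and (7) remains valid for the continuation.

### 3.2 The leading pole

For real $(\theta,\lambda)$ the kernel is strictly positive. By the Perron–Frobenius (Jentzsch) theorem, $\mu(\theta,\lambda)=\|K\|$ is a simple eigenvalue with a positive unit eigenfunction $\varphi$. Hence $\mu$ is analytic, and $\partial_\lambda\mu=\langle\varphi,(\partial_\lambda K)\varphi\rangle<0$.

We have $\mu\to0$ as $\lambda\to\infty$. Testing against a fixed positive function shows that $\mu\to\infty$ as $\lambda\to-\infty$. We may therefore define an analytic function $\Lambda$ on $\Theta$ by

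$$\mu(\theta,\Lambda(\theta))=1.$$

It extends holomorphically near each real point. The next proposition shows that it is the limit in Theorem 1.

**Proposition 5.** Let $\theta_0\in\Theta$ and $\omega\in[-\pi,\pi]\times\mathbb R$. There is $c>0$ such that, uniformly for $L\ge1$ and $\theta$ in a complex neighbourhood of $\theta_0+i\omega$,

$$F(L;\theta)=\begin{cases}(1-t)e^{L\Lambda(\theta)}+O(e^{L(\Lambda(\theta_0)-c)}),&\omega=0,\\ O(e^{L(\Lambda(\theta_0)-c)}),&\omega\ne0.\end{cases}$$

*Proof.* Write $\Lambda_0=\Lambda(\theta_0)$ and $K_0=K_{\theta_0,\Lambda_0}$. Let $K=K_{\theta_0+i\omega,\lambda}$ with $\operatorname{Re}\lambda\ge\Lambda_0$. Then $|K|\le K_0$ pointwise.

Suppose $Kf=f$ with $f\neq0$. Then $|f|\le|K||f|\le K_0|f|$. Pairing with the positive eigenfunction of $K_0$ shows that both inequalities are equalities. So $|f|>0$ and $|K|=K_0$ almost everywhere. Equality in the triangle inequality and Lemma 4(iii) then force $\omega=0$ and $\lambda=\Lambda_0$.

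Near $(\theta_0,\Lambda_0)$, the function $D$ is $1-\mu$ times a nonvanishing factor. So that zero is simple in $\lambda$. Also $D\to1$ at infinity in right half-planes.

Consequently there is $c>0$ with the following property, for $\theta$ near $\theta_0+i\omega$ and $\operatorname{Re}\lambda\ge\Lambda_0-2c$:

- if $\omega\ne0$, then $G$ is holomorphic and bounded;
- if $\omega=0$, then $G-(1-t)(\lambda-\Lambda(\theta))^{-2}$ is holomorphic and bounded, and $|\Lambda(\theta)-\Lambda_0|<c/2$.

We now use Cauchy's estimates in $\lambda$ and $t$, shrinking the domain slightly each time. For large $|\lambda|$, every term of (7) other than $4\lambda G'$ is bounded. So $G'=O(|\lambda|^{-1})$. Differentiating (7) gives

$$4\lambda G''=-(1-t)G''''+12(GG')'-12G'+12t\,\partial_tG'=O(|\lambda|^{-1}).$$

Thus $G''=O(|\lambda|^{-2})$.

Since $G''$ is the Laplace transform of the continuous function $L^3F(L)$, we may invert it and shift the contour to $\operatorname{Re}\lambda=\Lambda_0-c$. A residue occurs only when $\omega=0$, and it equals $(1-t)L^3e^{L\Lambda(\theta)}$. ∎

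### 3.3 The range of the gradient

**Proposition 6.** $\Lambda''$ is positive definite, and $\nabla\Lambda(\Theta)=\operatorname{int}\{I<\infty\}=\Omega$. The functions $\psi'$ and $\Lambda_t(0,\cdot)$ both have range $(0,\infty)$.

*Proof.* **Convexity.** Fix $\theta\in\Theta$ and $\lambda=\Lambda(\theta)$. Consider the probability measure on hills

$$d\Pi=\varphi(h)\varphi(h')e^{sN-V+tW-\lambda\ell}\,dh\,dh'\,d\ell\,dv.$$

The variational principle gives

$$\log\mu(\theta+\xi,\lambda+d)\ge\log\mathbf E_\Pi e^{\xi\cdot(N,W)-d\ell},$$

with equality at $(\xi,d)=0$. So the two gradients agree there, and the Hessian of $\log\mu$ dominates the covariance matrix of $(N,W,-\ell)$. That matrix is positive definite by Lemma 4(iii). Differentiating $\log\mu(\theta,\Lambda(\theta))=0$ once and twice gives

$$\nabla\Lambda=\frac{\mathbf E_\Pi(N,W)}{\mathbf E_\Pi\ell},\qquad\Lambda''>0.\tag{11}$$

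**Steepness.** Suppose that $\nabla\Lambda$ stays bounded along a sequence $\theta\to(s_*,1)$. By convexity, $\Lambda$ stays bounded too. All constants in this step are uniform along the sequence.

By (11) and (5), $1\le\mathbf E_\Pi N\le C\mathbf E_\Pi\ell$ and $\mathbf E_\Pi V\le C\mathbf E_\Pi\ell$. Lemma 4(i) and the inequality $2\ell^{3/2}\le N+\ell^3/N$ give

$$\mathbf E_\Pi\big[\ell\big((h\wedge h')+\sqrt\ell\big)\big]\le C\,\mathbf E_\Pi\ell.$$

With Jensen's inequality, we get $c\le\mathbf E_\Pi\ell\le C$.

Apply Markov's inequality to the $\ell$-biased measure and use $|h-h'|\le\ell^2/2$. This gives a fixed $T$ with $\Pi(\ell,h,h'\le T)\ge c$. By Lemma 4(i) and $-V+tW\le0$, this probability is at most $C(\int_0^T\varphi)^2$. Therefore $\int_0^T\varphi\ge c$.

Let $\varphi_1(h)=\varphi(h-1)\mathbf 1_{h>1}$. Raising a hill by $1$ multiplies its weight by $e^{-(1-t)\ell}$. Hence

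$$\langle\varphi_1,K\varphi_1\rangle=\mathbf E_\Pi e^{-(1-t)\ell}\to1.$$

Since $\|K\|=\|\varphi_1\|=1$, it follows that $\|K\varphi_1-\varphi_1\|\to0$.

On the other hand, one-arc hills give $K\ge c$ on $(0,1)\times(0,T+1)$. So on $(0,1)$ we have $K\varphi_1\ge c$ while $\varphi_1=0$, a contradiction. Thus $|\nabla\Lambda|\to\infty$ at the boundary of $\Theta$.

The gradient of a steep, differentiable, strictly convex function is a bijection onto the interior of the domain of its Legendre transform [10, Thm. 26.5]. Hence $\nabla\Lambda(\Theta)=\operatorname{int}\{I<\infty\}$.

**Identification of the range.** By Proposition 5, $\nabla\Lambda(\theta)$ is the limit of the means of $(N,W)/L$ under the exponential tilts of $\mathbf P_L$. By (5) it lies in the convex set $\overline\Omega$. The range is open, so it lies in $\Omega$.

Conversely, let $(x,y)\in\Omega$, $a=y-1/(24x^2)$ and $n=\lfloor xL\rfloor$. Choose $n$ nodes, the $i$-th within $\delta$ of $(iL/n,a)$ in each coordinate. For small $\delta$ and large $L$, they form a periodic chain with $V\le CL$ and $|W/L-y|\le C\delta$.

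Let $\overline W$ be the average of $W$ over these chains. Jensen's inequality gives

$$Z_L\ge(2\delta)^{2n}e^{sn+t\overline W-CL}.$$

Take a subsequence along which $\overline W/L\to y'$. By (9), $\Lambda(s,t)\ge sx+ty'-C_\delta$ on all of $\Theta$. So $I(x,y')<\infty$, with $|y'-y|\le C\delta$. The convex set $\{I<\infty\}$ is therefore dense in $\Omega$, and so contains $\Omega$.

**Marginals.** The derivatives $\psi'$ and $\Lambda_t(0,\cdot)$ are positive and increasing. The Legendre transforms of $\psi$ and $\Lambda(0,\cdot)$ are finite on $(0,\infty)$, since they are bounded by values of $I$ on $\Omega$. Hence $\psi'(\mathbb R)=(0,\infty)$ and $\inf_t\Lambda_t(0,t)=0$.

For $0\le t<1$, convexity and (6) give $0<\Lambda_s(0,t)\le\Lambda(1,t)-\Lambda(0,t)\le C$. Steepness then gives $\Lambda_t(0,t)\to\infty$ as $t\uparrow1$. ∎

## 4. The Painlevé pole

Take $t=0$, $s$ real, and $\alpha>0$ with $\alpha(\alpha+1)=2z$. Put $\nu=2\alpha+1=\sqrt{1+8z}$.

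By Proposition 5, the integral defining $G$ converges on $(\psi(s),\infty)$. So $G$ is analytic and decreasing there, and it has a double pole at $\psi(s)$. As $\lambda\to\infty$, Watson's lemma gives

$$G\sim z\lambda^{-2},\qquad G'=O(\lambda^{-3}),\qquad G''=O(\lambda^{-4}).$$

For $p=G-\lambda$, equation (7) becomes $p'''=12pp'+8\lambda p'+4p$. Multiplying by $2p$ and integrating gives

$$2pp''-p'^2-8p^2(p+\lambda)=-\nu^2,\tag{12}$$

where the constant is found by letting $\lambda\to\infty$.

Set $q=(p'+\nu)/(2p)$. On $(\psi(s),\infty)$ we have $p'<0$. By (12), any zero of $p$ there has $p'=-\nu$. So $q$ is analytic on this interval. It has a simple pole at $\psi(s)$, and $q=O(1/\lambda)$ at infinity.

By (12),

$$q'=2p+2\lambda-q^2,\qquad p'=2pq-\nu.$$

Hence $q''=2q^3-4\lambda q-4\alpha$.

Write $q(\lambda)=\tau Y(\tau\lambda)$ with $\tau=-4^{1/3}$. Then $Y''=2Y^3+xY+\alpha$, and $Y=O(1/|x|)$ at $-\infty$. The smallest real pole of $Y$ is $x_\alpha=-4^{1/3}\psi(s)$.

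For uniqueness, let $d=O(1/|x|)$ be the difference of two such solutions. It satisfies $d''-xd=O(x^{-2})d$. The Airy functions are $O(|x|^{-1/4})$ at $-\infty$. So variation of constants gives

$$|d(x)-c_1\operatorname{Ai}(x)-c_2\operatorname{Bi}(x)|\le C|x|^{-1/4}\int_{-\infty}^x|\xi|^{-9/4}|d(\xi)|\,d\xi.$$

No nonzero combination of Airy functions is $O(1/|x|)$ at $-\infty$, so $c_1=c_2=0$. Taking suprema over a half-line far to the left now gives $d=0$. This proves the first part of Theorem 2.

## 5. Comparison with the cell

Let $\varepsilon=\gamma^{-1/3}$. Write the support function of $\mathcal C$ as $1+\varepsilon^2u(\beta/\varepsilon)$, where $u\ge0$ is defined on $[0,L]$. The sides correspond to nodes $(x_i,h_i)$ with $h_i=u(x_i)$. The possible functions $u$ are characterized by these conditions:

- $u(0)=u(L)=0$, and all gaps between nodes are shorter than $\pi/\varepsilon$;
- $u''=-(1+\varepsilon^2u)$ between nodes;
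- $u'$ jumps strictly upwards at interior nodes.

The jump at $0\equiv L$ is then automatically positive.

By the Mecke formula, the interior nodes have density

$$\rho=\prod_i(1+\varepsilon^2h_i)^{k-1}\exp\Big(-\int_0^L\frac{(1+\varepsilon^2u)^k-1}{k\varepsilon^2}\,dx\Big).\tag{13}$$

The formula for area in terms of the support function gives

$$W(\mathcal C)=\int_0^L\Big(u+\frac{\varepsilon^2u^2}2-\frac{u'^2}2\Big)dx.\tag{14}$$

Let $R=1+\varepsilon^2\max u$ be the circumradius about the origin.

**Lemma 7.** Let $\eta>0$ be smaller than a suitable absolute constant.

(i) If $R\le1+\eta$, then dividing the heights $h_i$ by $1+\eta$ gives the nodes of a pinned chain $v$.

(ii) A pinned chain $v$ with $\varepsilon^2\max v\le\eta/2$ has the same nodes as a cell with $R\le1+\eta$.

In both cases, with an absolute constant $C$,

$$|W(\mathcal C)-W(v)|\le C\eta W(v),\qquad|\log\rho+V(v)|\le C\eta(N+W(v)).$$

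*Proof.* Let $v_\kappa$ interpolate the nodes with second derivative $-\kappa$ on each gap. If $0\le\varepsilon^2u\le\eta$, then $1\le-u''\le1+\eta$ on each gap. Hence

$$v_1\le u\le v_{1+\eta}\le(1+\eta)v_1.\tag{15}$$

The first three functions agree at the nodes, so the jumps of their derivatives are ordered in the same way. This proves (i), with $v=v_{1+\eta}/(1+\eta)$.

In (ii), each gap $d$ satisfies $d^2/8\le\max v$, so $\varepsilon^2d^2\le4\eta$. The interpolant with $u''=-(1+\varepsilon^2u)$ therefore exists. It has $1+\varepsilon^2u>0$, so it is concave and nonnegative on each gap.

Since $-(u-v)''=\varepsilon^2u$ on each gap, we get $u\le v+(\eta/2)\max u$. Thus $\varepsilon^2\max u\le\eta$, and (15) applies with $v_1=v$. So the jumps of $u'$ are positive, which proves (ii).

For the estimates, write each interpolant on a gap as the linear interpolant plus a function $g$ vanishing at both ends. Its energy $Q$ on that gap is the energy of the linear part plus $\frac12\int g\,(-g'')$. Therefore

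$$Q(v_1)\le Q(u)\le Q(v_{1+\eta})\le(1+\eta)^2Q(v_1).$$

In both cases it follows that $V(u)=(1+O(\eta))V(v)$ and $Q(u)=(1+O(\eta))Q(v)$. Now use (13), (14) and $Q(v)\le V(v)\le2W(v)$. ∎

The change of variables in (i) has Jacobian $(1+\eta)^{N-1}=e^{O(\eta N)}$.

**Lemma 8.**

(i) For every $A$ there is $B$ such that $N+W\le BL$ with probability at least $1-e^{-AL}$ for large $L$, under both $\mathbf P$ and $\mathbf P_L$.

(ii) For each $z>0$ and large $L$, $\mathbf Ez^N\le e^{C_zL}$.

*Proof.* Suppose $R>1+\eta$ with $\eta\le1$. Then for some $\beta^*$ there is no Poisson point with $|\beta-\beta^*|\le\sqrt\eta/2$ and $p<1+\eta/2$. If $R>T\ge2$, the same holds for $|\beta-\beta^*|\le1/2$ and $p<3T/4$. Union bounds over arcs give

$$\mathbf P(R>1+\eta)\le C\eta^{-1/2}e^{-c\gamma\eta^{3/2}},\qquad\mathbf P(R>T)\le Ce^{-c\gamma T^k}.\tag{16}$$

(i) Take $\eta$ to be a large multiple of $L^{-4/3}$, so that the first probability in (16) is at most $e^{-2AL}$. By Lemma 7(i) and (6),

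$$\mathbf E[e^{(N+W)/4};R\le1+\eta]\le\mathbf E_Le^{(N+W)/2}\le e^{CL}.$$

Markov's inequality proves the claim for both measures.

(ii) The polar points $p^{-1}(\cos\beta,\sin\beta)$ of the sides are in convex position in the unit disk. On $\{R\le T\}$ they lie in a region where their intensity is at most $\gamma T^{k+2}$. By (4),

$$\mathbf E[z^{2N};R\le T]\le\exp(C_zLT^{(k+2)/3}).$$

Split according to $R\le2$ or $2^j<R\le2^{j+1}$, and apply Cauchy–Schwarz and (16). The resulting sum is at most $e^{C_zL}$, because $(k+2)/3\le k$ and $\gamma\asymp L^3$. ∎

**Lemma 9.** For each $B$ there is $C_B$ such that the following holds for large $L$, with $\delta=C_BL^{-1/3}$. For all $n\le BL$ and $a<b\le BL$,

$$e^{-\delta}\mathbf P_L(N=n,\ a+\delta\le W\le b-\delta)\le\mathbf P(N=n,\ a\le W\le b)\le e^{\delta}\mathbf P_L(N=n,\ a-\delta\le W\le b+\delta).$$

*Proof.* The convex hull of the unit disk and a point at distance $R$ from the origin has area at least $\pi+c\min((R-1)^{3/2},1)$. So $W(\mathcal C)\le BL$ implies $R-1=O(L^{-4/3})$.

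If a pinned chain has maximum $H$ at $x^*$, then $v(x)\ge H-(x-x^*)^2/2$. Since $v$ vanishes at both ends, $V\ge H^{3/2}$. So $W(v)\le BL$ implies $\varepsilon^2H=O(L^{-4/3})$.

Take $\eta$ to be a large multiple of $L^{-4/3}$. Lemma 7(i) gives the upper bound and Lemma 7(ii) gives the lower bound. All errors are $O(\eta L)=O(L^{-1/3})$. ∎

## 6. Proofs of the theorems

The assertions about $F$ and $\Lambda$ in Theorem 1 follow from Lemma 3 and Propositions 5 and 6.

Let $\theta$ range over a compact subset of $\Theta$, and put $d\mathbf P_L^\theta=e^{sN+tW}d\mathbf P_L/F(L;\theta)$. Let $\chi$ be the characteristic function of $(N,W)-L\nabla\Lambda(\theta)$ under this measure. By Proposition 5 and compactness, in a fixed small neighbourhood of $\omega=0$,

$$\chi(\omega)=\exp\Big(-\frac L2\omega^{\mathsf T}\Lambda''(\theta)\omega+O(L|\omega|^3)\Big)\big(1+O(|\omega|)+O(e^{-cL})\big).\tag{17}$$

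On the rest of any compact subset of $[-\pi,\pi]\times\mathbb R$, we have $\chi=O(e^{-cL})$.

**Theorem 1(a).** Choose $\theta$ with $L\nabla\Lambda(\theta)=(n,w)$. Let $g$ be continuous and integrable, with compactly supported Fourier transform. Fourier inversion and (17) give, uniformly,

$$2\pi L\sqrt{\det\Lambda''(\theta)}\;\mathbf E_L^\theta\big[\mathbf 1_{N=n}\,g(W-w)\big]\to\int g.\tag{18}$$

The indicator of a bounded interval lies between two such functions whose integrals are arbitrarily close (the Beurling–Selberg functions [14]). Approximating by step functions, (18) extends to $g(u)=e^{-tu}\mathbf 1_S(u)$ for any bounded interval $S$, uniformly for bounded $t$.

For this $g$,

$$\mathbf P_L(N=n,\ W-w\in S)=F(L;\theta)e^{-sn-tw}\,\mathbf E_L^\theta\big[\mathbf 1_{N=n}\,g(W-w)\big].$$

By Proposition 5, $F(L;\theta)e^{-sn-tw}\sim(1-t)e^{-LI(n/L,w/L)}$. Lemma 9 transfers the result to $\mathbf P$, because $\delta\to0$.

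**Theorem 1(b).** Part (a) gives the lower bound at each point of $\Omega$. It extends to all points with $I<\infty$, because a lower semicontinuous convex function is continuous along segments into the interior of its domain.

Chernoff's inequality under $\mathbf P_L$, together with Lemma 9 applied to small squares, gives the upper bound for compact sets. Lemma 8(i) gives exponential tightness. The full principle follows, and $I$ is good.

**Theorem 1(c).** In a fixed small neighbourhood of $m$, part (a) gives

$$\mathbf P(N=n,\ w\le W\le w+1)\asymp L^{-1}e^{-LI(n/L,\,w/L)}.$$

Also $I(m+\xi)=\frac12\xi^{\mathsf T}\Lambda''(0)^{-1}\xi+O(|\xi|^3)$. Sum over integers $n$ and $w$. A square of side comparable to $a_L\sqrt L$ contains order $a_L^2L$ such pairs, so the total prefactor is of order $a_L^2=e^{o(a_L^2)}$. This gives the required bounds on bounded sets.

Exponential tightness follows from $I(m+\xi)\ge c|\xi|^2$ inside the neighbourhood. Its complement has probability $O(e^{-cL})$ by (b), which is negligible since $a_L^2=o(L)$.

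**Theorem 1(d).** The parameter $t$ exists by Proposition 6. For $\theta=(0,t)$, the one-dimensional version of (18) is

$$\sqrt{2\pi L\Lambda_{tt}(0,t)}\;\mathbf E_L^\theta\,g(W-yL)\to\int g.$$

It extends to $g=e^{-tu}\mathbf 1_S$ for a half-line $S$ on which $g$ is integrable. Indeed, the tail of $g$ is bounded by a geometrically weighted sum of translates of one Beurling–Selberg majorant.

Undoing the tilt gives the stated formula under $\mathbf P_L$. The formula is unchanged if the threshold moves by $o(1)$. Now sum Lemma 9 over $n\le BL$, and use Lemma 8(i) with $A>J(y)$.

Finally, $J'(y)=t\to1$ as $y\to\infty$, so $J(y)/y\to1$. ∎

**Theorem 2.** The identification of $\psi$ was proved in Section 4. Under $\mathbf P_L$, formula (2) follows from Proposition 5. Formula (3), with error $O(L^{-1/2})$, follows from (17) by Fourier inversion on $[-\pi,\pi]\times\{0\}$.

To pass to $\mathbf P$, apply Lemma 9 with $[a,b]=[-1,BL]$. This costs a factor $1+O(L^{-1/3})$. By Lemma 8(i), the omitted events have probability at most $e^{-AL}$, with $A$ as large as we wish. This proves (3). For (2), bound the contribution of the omitted events by Cauchy–Schwarz, using Lemma 8(ii) and (6).

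It remains to treat the Poisson polygon in the disk. Condition on the farthest point, at distance $\varrho$ from the centre. After rotating, rescaling and taking the polar body, we obtain the model of Section 1.1 with $k=-2$ and parameter $\gamma\varrho^2$. If the polar body is unbounded, put $R=W=\infty$ and let $N$ still count the vertices of the hull.

For bounded cells, (13) remains valid when $k=-2$. The first bound in (16) and Lemmas 7, 8(i) and 9 hold with the same proofs. Lemma 8(ii) follows directly from (4). So (2) and (3) hold conditionally, with $L\varrho^{2/3}$ in place of $L$.

Outside an event of probability $e^{-\pi L^{3/2}}$, we have $\gamma(1-\varrho^2)\le L^{3/2}$. Then $L\varrho^{2/3}=L+O(L^{-1/2})$, which changes the right sides of (2) and (3) by a factor $1+O(L^{-1/2})$. The exceptional event is negligible, by Cauchy–Schwarz and (4). ∎
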